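\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{para}[thm]{\P}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\setlist[enumerate]{font=\upshape}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ore}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
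\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\El}{\operatorname{El}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator*{\colim}{colim}

\title{Cocycles in categories with weak equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which categories with weak equivalences, and more generally which $\infty$-categories with weak equivalences, admit a Dwyer--Kan homotopy calculus of right fractions. A model category does so if and only if it is right proper and its weak equivalences are closed under finite products, and this can be detected on $\pi_0$ and $\pi_1$ of the cocycle categories, though not on $\pi_0$ alone. As an application, we compare the calculus of Dwyer and Kan with that of Cisinski.
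\end{abstract}

\section*{Introduction}

Inverting the weak equivalences in a category $\C$ produces an $\infty$-category $\Loc$, and in general one needs zigzags of unbounded length to describe a mapping space $\Loc(X,Y)$. One would prefer to use only the cocycles of \citet{Jardine}, that is, the zigzags
\[
X \xleftarrow{\ \simeq\ } Z \longrightarrow Y .
\]
These form a category, whose classifying space $H(X,Y)$ comes with a comparison map
\[
\rho_{X,Y} : H(X,Y) \to \Loc(X,Y).
\]
\citet{DK} proved that $\rho$ is an equivalence when $\C$ admits a \emph{homotopy calculus of right fractions}. This is an infinite list of conditions, each saying that a backward arrow in the interior of a certain type of zigzag is homotopically redundant.

Several sufficient conditions are known. \citet{Jardine} showed that $\rho$ is bijective on $\pi_0$ in a right proper model category whose weak equivalences are closed under finite products, and \citet{Dugger} treated model categories with $Y$ fibrant. \citet{Low} proved that every category of fibrant objects in the sense of \citet{Brown} admits a homotopy calculus of right fractions. Formulae for mapping spaces in terms of spans were established for $\infty$-categories by \citet{Nuiten} and \citet[Ch.~7]{Cisinski}, and \citet{AC} have recently extended both the theorem of Dwyer and Kan and the theorem of Low to $\infty$-categories.

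Our goal is to give conditions that are necessary as well as sufficient. Write $c(Y)$ for the classifying space of the category of objects over $Y$ and weak equivalences between them.

\begin{thm*}
For an $\infty$-category with weak equivalences satisfying 2-out-of-3, the following are equivalent:
\begin{enumerate}[(i)]
\item It admits a homotopy calculus of right fractions.
\item The map $\rho_{X,Y}$ is an equivalence for all $X$ and $Y$.
\item For every weak equivalence $w : Y \to Y'$, the map $c(Y) \to c(Y')$ is an equivalence, and for every object $X$, the product $X \times w$ (formed in presheaves, if necessary) becomes invertible upon localisation.
\end{enumerate}
\end{thm*}

No limits or factorisations are assumed here. We also find exactly which of the Dwyer--Kan conditions imply all the others. The criterion becomes concrete for \emph{fibration categories}, by which we mean, roughly, Brown's axioms without the requirement that every object be fibrant. All model categories are examples.

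\begin{thm*}
For a fibration category with binary products whose weak equivalences satisfy 2-out-of-6, the following are equivalent:
\begin{enumerate}[(i)]
\item It admits a homotopy calculus of right fractions.
\item For all $X$ and $Y$, the map $\rho_{X,Y}$ is bijective on $\pi_0$ and surjective on $\pi_1$.
\item It is right proper and its weak equivalences are closed under binary products.
\end{enumerate}
\end{thm*}

In particular, Low's theorem has a converse for model categories: a model category admits a homotopy calculus of right fractions precisely when it can be made into a category of fibrant objects with the same weak equivalences. It is natural to hope that Jardine's theorem has a literal converse too, that is, that $\pi_1$ can be omitted from (ii). This is false: we construct a model category that is not right proper in which $\rho$ is always bijective on $\pi_0$.

As an application, we address a question in the introduction of \citet{AC}, who state that they know no implication in either direction between the Dwyer--Kan calculus and the calculus of fractions of \citet[\S 7.2]{Cisinski}. The former always implies the latter. We prove the converse assuming 2-out-of-3 and binary products, and show that it fails if either assumption is dropped.

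\subsection*{Outline}

\begin{itemize}
\item In \S\ref{s:spaces}, we recall some facts about classifying spaces.
\item In \S\ref{s:zigzags}, we reduce the Dwyer--Kan conditions to a single one, in an arbitrary relative $\infty$-category.
\item In \S\ref{s:criterion}, we prove the first theorem above.
\item In \S\ref{s:cisinski}, we make the comparison with Cisinski's calculus.
\item In \S\ref{s:fibration}, we prove the second theorem above.
\item In \S\ref{s:examples}, we give counterexamples to various stronger statements.
\item In \S\ref{s:appendix}, we prove the homotopical uniqueness of factorisations needed in \S\ref{s:fibration}.
\end{itemize}

\subsection*{Conventions}

We use the language of \citet{HTT}. Ordinary categories are regarded as $\infty$-categories, invertible morphisms are called isomorphisms, and $\Spc$ is the $\infty$-category of spaces. Presheaves take values in $\Spc$, and limits and colimits of spaces are meant in $\Spc$. We pass to a larger universe whenever this is needed to make a given category small.

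\section{Classifying spaces}\label{s:spaces}

We write $\abs{\A}$ for the classifying space of an $\infty$-category $\A$. A functor $F$ is a \textbf{weak homotopy equivalence} if $\abs{F}$ is an equivalence. A map of spaces is \textbf{$n$-connected} if its fibres are $(n-1)$-connected, where `$(-1)$-connected' means `non-empty'. Thus a map is $1$-connected if and only if it is bijective on $\pi_0$ and surjective on $\pi_1$ at every base point.

\begin{para}\label{p:facts}
The following facts are standard.
\begin{enumerate}[(a)]
\item Natural transformations induce homotopies, so a functor with an adjoint is a weak homotopy equivalence.
\item If $\T \to \B$ is a cocartesian fibration, then $\abs{\T} \simeq \colim_{b \in \B} \abs{\T_b}$, and dually for cartesian fibrations; see \citet{Thomason} and \citet[\S 3.3.4]{HTT}. Hence, for any functor $F : \A \to \B$,
\[
\abs{\A} \simeq \colim_{b \in \B} \abs{F \downarrow b} \simeq \colim_{b \in \B^\op} \abs{b \downarrow F}.
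\]
\item If every $b \downarrow F$ is weakly contractible, then restriction along $F$ does not change colimits; dually for $F \downarrow b$ and limits \citep[Theorem 4.1.3.1]{HTT}.
\item If $D : \B \to \Spc$ inverts every morphism, then $D(b)$ is the fibre of $\colim D \to \abs{\B}$ over $b$ \citep[\S 1]{Quillen}.
\item The $n$-connected maps are closed under composition, pullback, and colimits of arrows. In particular, by (b), $\abs{F}$ is $(n+1)$-connected if every $\abs{F \downarrow b}$ is $n$-connected, or if every $\abs{b \downarrow F}$ is.
\item If $f$ is surjective on $\pi_0$ and $g f$ is $1$-connected, then $g$ is $1$-connected.
\end{enumerate}
\end{para}

We will need two forms of Quillen's Theorem B.

\begin{lem}\label{l:B}
Let $\B$ be an $\infty$-category.
\begin{enumerate}[(i)]
\item Let $\T \to \B$ be a cocartesian fibration such that $b \mapsto \abs{\T_b}$ inverts every morphism. Then $\abs{\T \times_\B \E} \simeq \abs{\T} \times_{\abs{\B}} \abs{\E}$ for every functor $\E \to \B$.
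\item Let $F : \A \to \B$ be a functor such that $b \mapsto \abs{F \downarrow b}$ inverts every morphism. Then $\abs{\A \times_\B \E} \simeq \abs{\A} \times_{\abs{\B}} \abs{\E}$ for every right fibration $\E \to \B$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). By (b) and (d), the fibre of $\abs{\T \times_\B \E} \to \abs{\E}$ over an object lying above $b$ is $\abs{\T_b}$, and so is the fibre of $\abs{\T} \to \abs{\B}$ over $b$.

(ii). Apply (i) to $\T = F \downarrow \B$. The inclusion $\A \to \T$ has a right adjoint. So does $\A \times_\B \E \to \T \times_\B \E$, namely $(a, \beta : Fa \to b, e) \mapsto (a, \beta^* e)$.
\end{proof}

\section{Zigzags and cocycles}\label{s:zigzags}

\begin{dfn}
A \textbf{relative $\infty$-category} is an $\infty$-category $\C$ with a subcategory $\W$ containing all isomorphisms; the morphisms of $\W$ are the \textbf{weak equivalences}. It is an \textbf{$\infty$-category with weak equivalences} if $\W$ has the 2-out-of-3 property. It has the stronger \textbf{2-out-of-6 property} if $f$, $g$, $h$ are weak equivalences whenever $gf$ and $hg$ are.
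\end{dfn}

\begin{para}
For the rest of this section, $\C$ is a relative $\infty$-category and $\gamma : \C \to \Loc$ is its localisation at $\W$. The mapping spaces of $\Loc$ agree with those of the hammock localisation \citep[\S 1]{AC}.

A presheaf on $\C$ is \textbf{local} if it inverts weak equivalences, so that local presheaves are the same as presheaves on $\Loc$. Their inclusion has a left adjoint $\ell$, with unit $\eta$, and $\ell$ takes the representable presheaf $h_Y$ to $\Loc(-,Y)$. A \textbf{local equivalence} is a map of presheaves inverted by $\ell$. Note that $h_f$ is a local equivalence if and only if $\gamma$ inverts $f$.
\end{para}

\begin{lem}\label{l:invert}
Let $\Phi$ be a colimit-preserving functor from presheaves on $\C$ to $\Spc$. If $\Phi$ inverts $h_w$ for every weak equivalence $w$, then it inverts every local equivalence.
\end{lem}
\begin{proof}
The right adjoint of $\Phi$ sends a space $K$ to the presheaf $Z \mapsto \Spc(\Phi(h_Z), K)$, which is local.
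\end{proof}

\begin{dfn}
For natural numbers $k$ and $l$, we write $\C^{[-1;k;-1;l]}(X,Y)$ for the $\infty$-category of zigzags
\[
X \xleftarrow{\simeq} A_0 \to \cdots \to A_k \xleftarrow{\simeq} B_0 \to \cdots \to B_l = Y ,
\]
the morphisms being natural weak equivalences that are the identity on the two ends. We define $\C^{[-1;k]}(X,Y)$ in the same way, using zigzags $X \xleftarrow{\simeq} A_0 \to \cdots \to A_k = Y$. Consider the following condition:
\begin{enumerate}[leftmargin=4em]
\item[$(\mathrm{F}_{k,l})$] For all $X$ and $Y$, the functor $S : \C^{[-1;k+l]}(X,Y) \to \C^{[-1;k;-1;l]}(X,Y)$ that inserts an identity is a weak homotopy equivalence.
\end{enumerate}
Following \citet{Low}, we say that $\C$ admits a \textbf{homotopical calculus of right fractions} if $(\mathrm{F}_{k,l})$ holds for all $k$ and $l$. It admits a \textbf{homotopy calculus of right fractions} in the sense of \citet{DK} if this is true of both $(\C,\W)$ and $(\W,\W)$.
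\end{dfn}

\begin{dfn}
For a presheaf $Q$ on $\C$, let $\El(Q) \to \W$ be the right fibration classified by the restriction of $Q$ to $\W$. We define
\[
c(Q) = \abs{\El(Q)} \simeq \colim_{Z \in \W^\op} Q(Z), \qquad
H(X,Q) = \abs{\W_{/X} \times_\W \El(Q)} \simeq \colim_{Z \in (\W_{/X})^\op} Q(Z).
\]
Both preserve colimits in $Q$, and $H(X,Q)$ is covariant in $X \in \W$. In these expressions we abbreviate $h_Y$ to $Y$. Thus $H(X,Y) = \abs{\C^{[-1;1]}(X,Y)}$ is the \textbf{cocycle space}.
\end{dfn}

\begin{para}\label{p:local}
Suppose $Q$ is local. Since $\W_{/X}$ is weakly contractible, $Q(X) \to H(X,Q)$ is an equivalence, and $H(-,Q)$ inverts weak equivalences. Moreover, by \P\,\ref{p:facts}(d), the fibre of $c(Q) \to \abs{\W}$ over $X$ is $Q(X)$. We define the \textbf{comparison map} to be
\[
\rho_{X,Y} : H(X,Y) \xrightarrow{\ \eta\ } H(X,\ell h_Y) \simeq \Loc(X,Y).
\]
It is natural in $Y \in \C$, and it sends a cocycle $X \xleftarrow{v} Z \xrightarrow{f} Y$ to $\gamma(f)\gamma(v)^{-1}$.
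\end{para}

\begin{lem}\label{l:formulae}
Let $A$ and $Q$ be presheaves on $\C$.
\begin{enumerate}[(i)]
\item Naturally in $Q$, we have $c(A \times Q) \simeq \colim_{(Z,a) \in \El(A)} H(Z,Q)$. In particular, $c(Q) \simeq \colim_{Z \in \W} H(Z,Q)$.
\item If $H(-,Q)$ inverts weak equivalences, then $c(A \times Q) \simeq c(A) \times_{\abs{\W}} c(Q)$.
\item If $\W$ has the 2-out-of-3 property, then $H(X,Q)$ is the fibre of $c(h_X \times Q) \to c(X)$ over $\id_X$, naturally in $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). The comma category of $\El(A \times Q) \to \El(A)$ over $(Z,a)$ is $\W_{/Z} \times_\W \El(Q)$. Use \P\,\ref{p:facts}(b).

(ii). Apply Lemma~\ref{l:B}(ii) to $F : \El(Q) \to \W$ and $\E = \El(A)$.

(iii). By 2-out-of-3, $\W_{/X}$ is a connected component of $\El(X)$. It is weakly contractible, and its preimage in $\El(h_X \times Q)$ is $\W_{/X} \times_\W \El(Q)$.
\end{proof}

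In the next theorem, the implication from (i) to (iv) is due to \citet[Proposition~6.2]{DK} and \citet[Theorem~2.4]{AC}. The implication from (iii) to (iv) is a case of \citet[Theorem~7.2.8]{Cisinski}, and our argument for it is close to that of \citet{ACK}. The point is that the implications can be reversed.

\begin{thm}\label{t:single}
For any relative $\infty$-category $\C$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\C$ admits a homotopical calculus of right fractions.
\item $(\mathrm{F}_{k,l})$ holds for at least one pair with $k \ge 1$ and $l \ge 1$.
\item For every $X$, the functor $H(X,-) : \C \to \Spc$ inverts weak equivalences.
\item $\rho_{X,Y}$ is an equivalence for all $X$ and $Y$.
\end{enumerate}
\end{thm}
\begin{proof}
The functors and natural transformations written down below only repeat or compose arrows. They are therefore given by restriction along maps of indexing posets, and make sense for $\infty$-categories.

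\medskip\noindent
(i) $\Rightarrow$ (ii). Immediate.

\medskip\noindent
(ii) $\Rightarrow$ (iii). Fix $X$ and put $G(Y) = \abs{\C^{[-1;k;-1;l]}(X,Y)}$. Since $l \ge 1$, postcomposition makes $G$ a functor on $\C$ and $S$ a natural transformation. Inverting $\abs{S}$ and then composing the $k+l$ forward arrows gives a natural map $r_Y : G(Y) \to H(X,Y)$. Define $\sigma_Y : H(X,Y) \to G(Y)$ by
\[
(X \leftarrow Z \to Y) \mapsto (X \leftarrow Z \to Y = \cdots = Y \xleftarrow{\id} Y = \cdots = Y).
\]
Then $r_Y \sigma_Y \simeq \id$. Given a weak equivalence $w : Y \to Y'$, define $\theta : H(X,Y') \to G(Y)$ by
\[
(X \leftarrow Z \to Y') \mapsto (X \leftarrow Z \to Y' = \cdots = Y' \xleftarrow{w} Y = \cdots = Y).
\]
There is a natural transformation $\sigma_Y \Rightarrow \theta w_*$ whose components are $w$ at $A_1, \ldots, A_k$ and identities elsewhere. There is also a natural transformation $w_* \theta \Rightarrow \sigma_{Y'}$ whose components are $w$ at $B_0, \ldots, B_{l-1}$ and identities elsewhere. Hence
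\[
r_Y \theta w_* \simeq r_Y \sigma_Y \simeq \id, \qquad
w_* r_Y \theta \simeq r_{Y'} w_* \theta \simeq r_{Y'} \sigma_{Y'} \simeq \id ,
\]
so $w_* : H(X,Y) \to H(X,Y')$ is an equivalence.

\medskip\noindent
(iii) $\Leftrightarrow$ (iv). If (iii) holds, then $H(X,-)$ inverts $\eta : h_Y \to \ell h_Y$ by Lemma~\ref{l:invert}. The converse follows from the naturality of $\rho$.

\medskip\noindent
(iii) $\Rightarrow$ (i). Condition $(\mathrm{F}_{0,l})$ holds in every relative $\infty$-category. Indeed, composing the two backward arrows defines a functor $D$ with $DS \simeq \id$, and the arrow $B_0 \to A_0$ gives a natural transformation $SD \Rightarrow \id$.

For $k \ge 1$, let $\T_k$ be the $\infty$-category of zigzags $X \xleftarrow{\simeq} A_0 \to \cdots \to A_k$ and natural weak equivalences, with $X$ fixed and $A_k$ free. Evaluation at $A_k$ is a cocartesian fibration $\T_k \to \W$ with fibres $\C^{[-1;k]}(X,Y)$. We claim that it satisfies the hypothesis of Lemma~\ref{l:B}(i). For $k = 1$, this is (iii). If the claim holds for $k$, then naturally in $Y$,
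\[
\abs{\C^{[-1;k+1]}(X,Y)} = \abs{\T_k \times_\W \El(Y)} \simeq \abs{\T_k} \times_{\abs{\W}} c(Y).
\]
But $Y \mapsto c(Y)$ inverts weak equivalences, by (iii) and Lemma~\ref{l:formulae}(i), so the claim holds for $k+1$.

Now let $\U$ and $\U'$ be the $\infty$-categories of zigzags
\[
B_0 \to \cdots \to B_l = Y \qquad\text{and}\qquad A \xleftarrow{\simeq} B_0 \to \cdots \to B_l = Y
\]
respectively, with $Y$ fixed. Map them to $\W$ by evaluating at the left end. Inserting an identity is a functor $\U \to \U'$ over $\W$. It has a right adjoint, which forgets $A$, so it is a weak homotopy equivalence. The functor $S$ is the induced functor $\T_k \times_\W \U \to \T_k \times_\W \U'$, so it is a weak homotopy equivalence by Lemma~\ref{l:B}(i).
\end{proof}

\begin{remark}
The restriction on $k$ and $l$ in (ii) is necessary. We have just seen that $(\mathrm{F}_{0,l})$ is automatic, and Example~\ref{e:k0} shows that the conditions $(\mathrm{F}_{k,0})$, even taken together, do not imply (i).
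\end{remark}

\begin{remark}\label{r:second}
Suppose $\W$ has the 2-out-of-3 property. The cocycle space of $(\W,\W)$ is then a union of components of $H(X,Y)$, and postcomposition with a weak equivalence preserves both this union and its complement. So (iii) passes from $(\C,\W)$ to $(\W,\W)$, and the homotopical calculus is equivalent to the homotopy calculus, as observed by \citet[\S 2]{Low} for ordinary categories.
\end{remark}

\section{Properness and products}\label{s:criterion}

\begin{dfn}
We consider two conditions on a relative $\infty$-category $\C$.
\begin{enumerate}[leftmargin=3em]
\item[(P)] For every weak equivalence $w : Y \to Y'$, the map $c(w) : c(Y) \to c(Y')$ is an equivalence.
\item[$(\Pi)$] For every object $X$ and every weak equivalence $w$, the map $h_X \times h_w$ is a local equivalence.
\end{enumerate}
\end{dfn}

If $\C$ has binary products, then $(\Pi)$ says that $\gamma$ inverts $X \times w$. Condition (P) is suggested by the observation of \citet{Rezk02} that properness of a model category amounts to the homotopy invariance of its slice categories.

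\begin{lem}\label{l:P}
If $\C$ satisfies \textup{(P)}, then a map $f$ of presheaves is a local equivalence if and only if $c(f)$ is an equivalence.
\end{lem}
\begin{proof}
By Lemma~\ref{l:invert}, $c(Q) \simeq c(\ell Q)$ for every $Q$. By \P\,\ref{p:local}, $c(f)$ is therefore a map over $\abs{\W}$ whose fibre over $X$ is the component of $\ell f$ at $X$.
\end{proof}

\begin{thm}\label{t:main}
For an $\infty$-category with weak equivalences $\C$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\C$ admits a homotopy calculus of right fractions.
\item $\rho_{X,Y}$ is an equivalence for all $X$ and $Y$.
\item $\C$ satisfies \textup{(P)} and $(\Pi)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{t:single} and Remark~\ref{r:second}, (i) and (ii) are each equivalent to the statement that $H(X,w)$ is an equivalence for every object $X$ and every weak equivalence $w$.

If this statement holds, then $c(A \times h_w)$ is an equivalence for every presheaf $A$, by Lemma~\ref{l:formulae}(i). Taking $A$ terminal gives (P). Taking $A = h_X$ and applying Lemma~\ref{l:P} gives $(\Pi)$.

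Conversely, (P) and $(\Pi)$ imply that $c(h_X \times h_w)$ is an equivalence, by Lemma~\ref{l:P}. It is a map over $c(X)$, and by Lemma~\ref{l:formulae}(iii) its fibre over $\id_X$ is $H(X,w)$.
\end{proof}

When only (P) holds, we can still identify the codomains for which cocycles give the right answer.

\begin{prop}\label{p:objectwise}
Let $\C$ be an $\infty$-category with weak equivalences that has binary products and satisfies \textup{(P)}, and let $Y$ be an object. Then $\rho_{X,Y}$ is an equivalence for every $X$ if and only if $\gamma$ preserves the product $X \times Y$ for every $X$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:P}, $\gamma$ preserves $X \times Y$ if and only if the composite
\[
c(h_X \times h_Y) \to c(h_X \times \ell h_Y) \to c(\ell h_X \times \ell h_Y)
\]
is an equivalence. The second map is an equivalence, by Lemma~\ref{l:formulae}(ii) with $Q = \ell h_Y$ and Lemma~\ref{l:P}. The first map is a colimit of maps $\rho_{Z,Y}$, by Lemma~\ref{l:formulae}(i), and its fibre over $\id_X$ is $\rho_{X,Y}$, by Lemma~\ref{l:formulae}(iii).
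\end{proof}

\section{Cisinski's calculus of fractions}\label{s:cisinski}

The following is the notion introduced in \citet[\S 7.2]{Cisinski}.

\begin{dfn}
Let $X$ be an object in a relative $\infty$-category $\C$. A \textbf{right calculus of fractions at $X$} is a functor $Z : \I \to \C$ such that:
\begin{itemize}
\item $\I$ has a terminal object, which is sent to $X$.
\item Each of the resulting morphisms $Z_i \to X$ is a weak equivalence.
\item The functor $Y \mapsto \colim_{i \in \I^\op} \C(Z_i, Y)$ inverts weak equivalences.
\end{itemize}
\end{dfn}

\begin{thm}\label{t:cisinski}
Let $\C$ be a relative $\infty$-category.
\begin{enumerate}[(i)]
\item If $\C$ admits a homotopical calculus of right fractions, then it has a right calculus of fractions at every object.
\item The converse holds if $\C$ has binary products and $\W$ has the 2-out-of-3 property.
\end{enumerate}
\end{thm}
\begin{proof}
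(i). By Theorem~\ref{t:single}, we may take $\I = \W_{/X}$.

\medskip\noindent
(ii). We verify (P) and $(\Pi)$. Given $X$, choose a right calculus of fractions $Z : \I \to \C$ at $X$, and put $\Phi_X(Q) = \colim_{\I^\op} Q(Z_i)$. By 2-out-of-3, $Z$ lands in $\W$, so $\Phi_X(Q) = \abs{\I \times_\W \El(Q)}$.

Again by 2-out-of-3, the space $\abs{Z \downarrow Y} = \colim_{\I^\op} \W(Z_i,Y)$ is a union of components of $\Phi_X(h_Y)$, and postcomposition with a weak equivalence preserves this union and its complement. Hence $Z : \I \to \W$ satisfies the hypothesis of Lemma~\ref{l:B}(ii). As $\abs{\I}$ is contractible, it follows that $\Phi_X(Q)$ is the fibre of $c(Q) \to \abs{\W}$ over $X$. So for any weak equivalence $w$, the map $c(w)$ is an equivalence on each fibre. This proves (P).

Write $[X,Y] = \pi_0 \Loc(X,Y)$. By Lemma~\ref{l:invert}, $\Phi_X(h_Y) \simeq \Phi_X(\ell h_Y) \simeq \Loc(X,Y)$. This has two consequences.
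\begin{itemize}
\item Every element of $[X,Y]$ has the form $f v^{-1}$, with $v$ a weak equivalence. Applying this twice, any two morphisms out of $X$ in $\Ho \Loc$ can be written with the same denominator $v$.
\item If $f, f' : X \to Y$ agree in $[X,Y]$ and $g : X \to Y'$ is any morphism in $\C$, then $(f,g)$ and $(f',g)$ agree in $[X, Y \times Y']$. Indeed, pairing with the composites $Z_i \to X \xrightarrow{g} Y'$ defines a map $\Phi_X(h_Y) \to \Phi_X(h_{Y \times Y'})$ that sends $f$ to $(f,g)$ and $f'$ to $(f',g)$.
\end{itemize}
The first point shows that $[X, Y \times Y'] \to [X,Y] \times [X,Y']$ is surjective. For injectivity, write two elements with the same image as $(f,g)v^{-1}$ and $(f',g')v^{-1}$. Then $f$ agrees with $f'$ and $g$ agrees with $g'$ in $\Ho \Loc$, so we may apply the second point, at the domain of $v$, to each factor in turn.

Thus $\C \to \Ho \Loc$ preserves binary products, which implies $(\Pi)$. Now apply Theorem~\ref{t:main}.
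\end{proof}

Neither hypothesis in (ii) can be omitted: see Examples~\ref{e:truncated} and~\ref{e:surjections}.

\section{Fibration categories}\label{s:fibration}

\begin{dfn}
A \textbf{fibration category} is an $\infty$-category with weak equivalences $\C$ that has a terminal object $1$ and is equipped with a class of \textbf{fibrations} satisfying the axioms below. An object $X$ is \textbf{fibrant} if $X \to 1$ is a fibration, and a \textbf{trivial fibration} is a fibration that is also a weak equivalence.
\begin{itemize}
\item Isomorphisms and composites of fibrations are fibrations.
\item The pullback of a fibration (resp.\ trivial fibration) along any morphism exists and is a fibration (resp.\ trivial fibration).
\item Every morphism with fibrant codomain factors as a weak equivalence followed by a fibration.
\end{itemize}
We say $\C$ has \textbf{all factorisations} if the last axiom holds for arbitrary codomains. We say $\C$ is \textbf{right proper} if, for every weak equivalence $Y \to B$ with $B$ fibrant and every fibration $E \to B$, the projection $Y \times_B E \to E$ is a weak equivalence.
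\end{dfn}

\begin{example}
Model categories and categories of fibrant objects are fibration categories with all factorisations. If $\C$ is a fibration category, then so is $\C_{/B}$, provided that $B$ is fibrant or $\C$ has all factorisations.
\end{example}

Our definition is more restrictive than that of \citet[\S 7.4]{Cisinski}, where pullbacks are only required among fibrant objects. For the rest of this section, $\C$ is a fibration category.

The next proposition is known when all objects are fibrant \citep{Low,AC} and for model categories \citep{Dugger}. We need it for slice categories, where the domain cannot be assumed fibrant. The use of a Kan extension follows the treatment of derived functors in \citet[\S 7.5]{Cisinski}.

\begin{prop}\label{p:fibrant}
If $Y$ is fibrant, then $\rho_{X,Y}$ is an equivalence for every $X$. In particular, $H(-,Y)$ inverts weak equivalences.
\end{prop}
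\begin{proof}
Fix $X$ and let $\Phi = H(X,-) : \C \to \Spc$. If $v : Y \to Y'$ is a trivial fibration, then $v_* : \C^{[-1;1]}(X,Y) \to \C^{[-1;1]}(X,Y')$ has a right adjoint given by pullback along $v$, so $\Phi$ inverts $v$. It follows by Brown's argument that $\Phi$ inverts every weak equivalence $w : Y \to Y'$ between fibrant objects. Indeed, factor $(\id,w)$ as a weak equivalence $Y \to E$ followed by a fibration $E \to Y \times Y'$; then both $E \to Y$ and $E \to Y'$ are trivial fibrations.

Let $j : \C^\circ \to \C$ be the inclusion of the fibrant objects. For $T : \C \to \Spc$, let $T' = j_* j^* T$ be the right Kan extension of the restriction of $T$. Then $T'(Y)$ is the limit of $T$ over $Y \downarrow j$, and $T \to T'$ is an equivalence at fibrant objects. By Theorem~\ref{t:factor}(ii) with $B = 1$ and \P\,\ref{p:facts}(c), we may restrict this limit to the $\infty$-category of weak equivalences $Y \to \hat{Y}$ with $\hat{Y}$ fibrant. The latter is weakly contractible by Theorem~\ref{t:factor}(i).

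So if $T$ inverts weak equivalences between fibrant objects, then $T'(Y) \to T(\hat{Y})$ is an equivalence for every such $Y \to \hat{Y}$. Consequently $\Phi'$ inverts all weak equivalences, and $T \simeq T'$ whenever $T$ inverts all weak equivalences. For $T$ of the latter kind,
\[
\Nat(\Phi',T) \simeq \Nat(j^*\Phi', j^*T) \simeq \Nat(j^*\Phi, j^*T) \simeq \Nat(\Phi,T).
\]
Thus $\Phi \to \Phi'$ is the universal map from $\Phi$ to a functor that inverts weak equivalences. But $\rho : \Phi \to \Loc(X,-)$ has the same universal property, because by the Yoneda lemma,
\[
\Nat(\Phi,T) \simeq \lim_{Z \in \W_{/X}} T(Z) \simeq T(X) \simeq \Nat(\Loc(X,-),T).
\]
Hence $\rho$ is an equivalence at fibrant objects. The last assertion follows from \P\,\ref{p:local}.
\end{proof}

\begin{lem}\label{l:pullback}
Let $E \to B$ be a fibration and let $Y \to B$ be any morphism. If $B$ is fibrant, or if $\C$ has all factorisations, then
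\[
c(Y \times_B E) \simeq c(Y) \times_{c(B)} c(E).
\]
\end{lem}
\begin{proof}
In the fibration category $\C_{/B}$, the object $E$ is fibrant. By Proposition~\ref{p:fibrant}, we may therefore apply Lemma~\ref{l:formulae}(ii) in $\C_{/B}$, with $A = h_Y$ and $Q = h_E$. The value of $c$ on an object of $\C_{/B}$ is the same as its value on the underlying object of $\C$, and the classifying space of the weak equivalences in $\C_{/B}$ is $c(B)$.
\end{proof}

For a weak equivalence $w : Y \to B$ and a fibration $p : E \to B$, let $\Ore(w,p)$ be the full subcategory of $\C_{/Y \times_B E}$ spanned by those $Z$ for which the composite $Z \to E$ is a weak equivalence. Its objects are the Ore squares for $w$ and $p$.

\begin{prop}\label{p:Ore}
$\C$ satisfies \textup{(P)} if and only if $\Ore(w,p)$ is weakly contractible for every weak equivalence $w : Y \to B$ with $B$ fibrant and every fibration $p : E \to B$. In particular, \textup{(P)} holds if $\C$ is right proper.
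\end{prop}
\begin{proof}
Every object admits a weak equivalence to a fibrant object, so it suffices to test (P) on weak equivalences $w : Y \to B$ with $B$ fibrant. By \P\,\ref{p:facts}(b), $c(w)$ is the colimit, over $E \in \El(B)$, of the maps $\abs{w_* \downarrow E} \to \ast$, where $w_* : \El(Y) \to \El(B)$ is postcomposition. By Theorem~\ref{t:factor}(i) and \P\,\ref{p:facts}(c), we may restrict this colimit to the fibrations $p : E \to B$. For these, $w_* \downarrow E = \Ore(w,p)$. So the condition implies (P).

Conversely, if (P) holds, then $c(Y \times_B E) \to c(E)$ is an equivalence by Lemma~\ref{l:pullback}. The preimage of the contractible component $\abs{\W_{/E}}$ is $\abs{\Ore(w,p)}$.

Finally, if $\C$ is right proper, then $Y \times_B E$ is a terminal object of $\Ore(w,p)$.
\end{proof}

Together with Theorem~\ref{t:main}, this characterises the fibration categories that admit a homotopy calculus of right fractions. To obtain the simpler form stated in the introduction, we use a familiar saturation argument; compare \citet{BM}.

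\begin{lem}\label{l:saturated}
Suppose $\W$ has the 2-out-of-6 property and every $\rho_{X,Y}$ is bijective on $\pi_0$. Then every morphism inverted by $\gamma$ is a weak equivalence.
\end{lem}
\begin{proof}
Suppose $\gamma$ inverts $f : X \to Y$, and represent the inverse by a cocycle $Y \xleftarrow{v} Z \xrightarrow{g} X$. The cocycle $Y \xleftarrow{v} Z \xrightarrow{fg} Y$ lies in the same component of $H(Y,Y)$ as the identity cocycle, so $fg$ is a weak equivalence by 2-out-of-3. Since $\gamma$ also inverts $g$, the same argument gives $h$ such that $gh$ is a weak equivalence. Now apply 2-out-of-6.
\end{proof}

\begin{thm}\label{t:fibration}
Let $\C$ be a fibration category with binary products whose weak equivalences have the 2-out-of-6 property. The following are equivalent:
\begin{enumerate}[(i)]
\item $\C$ admits a homotopy calculus of right fractions.
\item $\rho_{X,Y}$ is $1$-connected for all $X$ and $Y$.
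\item $\C$ is right proper and $\W$ is closed under binary products.
\end{enumerate}
If these hold and $\C$ has all factorisations, then every pullback of a weak equivalence along a fibration is a weak equivalence.
\end{thm}
\begin{proof}
(iii) $\Rightarrow$ (i) $\Rightarrow$ (ii). Combine Proposition~\ref{p:Ore} and Theorem~\ref{t:main}. The 2-out-of-6 property is not needed here.

\medskip\noindent
(ii) $\Rightarrow$ (iii). We first show that a morphism $u : P \to E$ is a weak equivalence whenever $c(u)$ is $1$-connected. Consider the following commutative square:
\[
\begin{tikzcd}
c(h_P) \ar[r, "c(u)"] \ar[d] & c(h_E) \ar[d] \\
c(\ell h_P) \ar[r] & c(\ell h_E)
\end{tikzcd}
\]
By Lemma~\ref{l:formulae}(i), the vertical maps are colimits of comparison maps, so they are $1$-connected. By \P\,\ref{p:facts}(f), the bottom map is then $1$-connected. Passing to fibres over $X \in \abs{\W}$, we find that $\Loc(X,P) \to \Loc(X,E)$ is $1$-connected, and so bijective on $\pi_0$, for every $X$. By the Yoneda lemma in $\Ho \Loc$, $\gamma$ inverts $u$. Hence $u$ is a weak equivalence, by Lemma~\ref{l:saturated}.

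Now let $w : Y \to B$ be a weak equivalence with $B$ fibrant. By Proposition~\ref{p:fibrant}, each $H(Z,w)$ is equivalent to $\rho_{Z,Y}$, so it is $1$-connected. By Lemma~\ref{l:formulae}(i), $c(w)$ and $c(X \times w)$ are $1$-connected, for every $X$. If $E \to B$ is a fibration, then by Lemma~\ref{l:pullback}, $c(Y \times_B E) \to c(E)$ is a pullback of $c(w)$, so it is $1$-connected too. By the previous paragraph, $Y \times_B E \to E$ and $X \times w$ are weak equivalences. Fibrant replacement and 2-out-of-3 extend the latter statement to all weak equivalences $w$. This proves (iii).

\medskip
Finally, suppose $\C$ has all factorisations. For any weak equivalence $Y \to B$ and any fibration $E \to B$, the map $c(Y \times_B E) \to c(E)$ is an equivalence, by (P) and Lemma~\ref{l:pullback}. So $Y \times_B E \to E$ is a weak equivalence, as above.
\end{proof}

\begin{cor}\label{c:model}
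For a model category $\M$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\M$ admits a homotopy calculus of right fractions.
\item $\rho_{X,Y}$ is bijective on $\pi_0$ and surjective on $\pi_1$ for all $X$ and $Y$.
\item $\M$ is right proper in the usual sense, and its weak equivalences are closed under finite products.
\item There is a class of fibrations making $\M$ a category of fibrant objects with the same weak equivalences.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{t:fibration} gives the equivalence of (i), (ii), and (iii). That (iv) implies (i) is the theorem of \citet{Low}; it also follows from Proposition~\ref{p:fibrant} and Theorem~\ref{t:main}.

That (iii) implies (iv) is noted in the introduction of \citet{Low}, and we recall the reason. Following \citet{Rezk98}, call $p : E \to B$ \emph{sharp} if $p^* : \M_{/B} \to \M_{/E}$ preserves weak equivalences. Sharp maps are closed under composition and pullback. By (iii), they include the fibrations of $\M$ and all maps $X \to 1$. Suppose $p$ is a sharp weak equivalence, and factor any $Y \to B$ as a weak equivalence $Y \to Y'$ followed by a fibration. Then $Y \times_B E \to Y' \times_B E \to Y'$ are weak equivalences, and hence so is $Y \times_B E \to Y$. Thus the sharp maps satisfy Brown's axioms.
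\end{proof}

\begin{example}
The two conditions in (iii) are independent. The Joyal model structure is not right proper, although its weak equivalences are closed under finite products. The Kan--Quillen model structure on simplicial sets over $\Delta^1$ is right proper, but the product of the weak equivalence $\{0\} \to \Delta^1$ with the object $\{1\}$ is $\emptyset \to \{1\}$. So neither admits a homotopy calculus of right fractions.
\end{example}

\section{Counterexamples}\label{s:examples}

We begin by showing that the condition on $\pi_1$ in Corollary~\ref{c:model} cannot be omitted.

\begin{dfn}
Let $\M$ be the following ordinary category. An object is a small groupoid whose automorphism groups are abelian, together with a subgroupoid of \textbf{marked} arrows such that any two isomorphic objects are joined by a marked arrow. The morphisms are the functors that preserve marked arrows.
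\end{dfn}

\begin{thm}\label{t:pi0}
There is a model structure on $\M$ that is not right proper, and for which $\pi_0 H(X,Y) \to \Ho\M(X,Y)$ is a bijection for all $X$ and $Y$.
\end{thm}
\begin{proof}
Groupoids equipped with a subgroupoid containing all objects form a complete and cocomplete category. Those with abelian automorphism groups form a reflective subcategory. In turn, $\M$ is coreflective in this subcategory: the coreflector discards all arrows between objects that are not joined by a marked arrow. So $\M$ is complete and cocomplete.

Define a morphism $p$ in $\M$ to be:
\begin{itemize}
\item a weak equivalence if it is an equivalence of the underlying groupoids;
\item a cofibration if it is injective on objects;
\item a fibration if it reflects marked arrows and every marked arrow $p(x) \to y$ lifts to an arrow $x \to x'$.
\end{itemize}
The 2-out-of-3 and retract axioms are clear. Since fibrations reflect marked arrows, it suffices to solve lifting problems against them in groupoids. A trivial fibration is surjective on objects and fully faithful, so it has the right lifting property with respect to cofibrations.

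Next, consider a lifting problem for a trivial cofibration $A \subseteq B$ and a fibration $p : X \to Y$, with top map $u : A \to X$. For each object $b$ of $B$, choose a marked arrow $s_b : a_b \to b$ with $a_b$ in $A$. Lift its image in $Y$ to an arrow $t_b$ with domain $u(a_b)$. Take both arrows to be identities when $b$ is in $A$. Sending $g : b \to b'$ to $t_{b'} \circ u(s_{b'}^{-1} g s_b) \circ t_b^{-1}$ solves the problem.

Let $f : X \to Y$ be a morphism. Pulling back the arrows and the marking of $Y$ to the disjoint union of the objects of $X$ and $Y$ factors $f$ as a cofibration followed by a trivial fibration. For the other factorisation, form the groupoid whose objects are pairs $(x,s)$ with $s : f(x) \to y$ marked, and whose arrows $(x,s) \to (x',s')$ are the arrows $g : x \to x'$ of $X$. Send such an arrow to $s' f(g) s^{-1}$ in $Y$, and mark it if this image is marked. The result is an object of $\M$, since $g$ can be chosen marked, and it factors $f$ as a trivial cofibration followed by a fibration. So $\M$ is a model category. A fibrant replacement $Y^\sharp$ of $Y$ is obtained by marking all arrows.

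For an abelian group $G$, let $BG$ be the corresponding one-object groupoid with only the identity marked. Let $EG^\sharp \to BG^\sharp$ be its universal cover, with all arrows marked; this is a fibration. The pullback in $\M$ of the weak equivalence $BG \to BG^\sharp$ along this fibration is the inclusion of the discrete groupoid on the set $G$ into $EG^\sharp$. This is not a weak equivalence if $G \ne 0$, so $\M$ is not right proper.

It remains to compute $\pi_0 H(X,Y)$. Because automorphism groups are abelian, all objects in a component $\kappa$ of $X$ or $Y$ have canonically the same automorphism group $G_\kappa$. A cocycle from $X$ to $Y$ determines, for each component $\kappa$ of $X$, a component $\lambda(\kappa)$ of $Y$ and a homomorphism $\varphi_\kappa : G_\kappa \to G_{\lambda(\kappa)}$. We claim that this is a bijection from $\pi_0 H(X,Y)$ to the set of all such families $(\lambda,\varphi)$.

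Let $Z_0 = \coprod_\kappa BG_\kappa$. Given $(\lambda,\varphi)$, any choice of objects $x_\kappa$ in $\kappa$ and $y_\kappa$ in $\lambda(\kappa)$ defines a cocycle $X \leftarrow Z_0 \to Y$ with this invariant. Every cocycle $X \leftarrow Z \to Y$ receives a morphism from one of this form, obtained by choosing an object in each component of $Z$. Given two choices for the same $(\lambda,\varphi)$, pick marked arrows $x_\kappa \to x'_\kappa$ and $y_\kappa \to y'_\kappa$. These define a cocycle $X \leftarrow Z_0 \times J \to Y$ that receives a morphism from both, where $J$ is the contractible groupoid on two objects with all arrows marked. This proves the claim.

The set of families $(\lambda,\varphi)$ does not depend on the marking of $Y$. Hence $\pi_0 H(X,Y) \to \pi_0 H(X,Y^\sharp)$ is a bijection, and we conclude by Proposition~\ref{p:fibrant}.
\end{proof}

Without products, no finite degree of connectivity is enough.

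\begin{example}\label{e:truncated}
Let $n \ge 1$, let $\C = \Delta_{\le n}$ be the truncated simplex category, and let every morphism be a weak equivalence. Taking the isomorphisms as fibrations, $\C$ is a right proper fibration category with the 2-out-of-6 property. Since $[0]$ is terminal, $\Loc$ is contractible.

For a simplicial set $K$, the space $c(K|_\C)$ is the realisation of the $n$-skeleton of $K$. Indeed, we may assume $K$ has dimension at most $n$ and argue by induction on skeleta: both constructions preserve coproducts, take pushouts along monomorphisms to pushouts of spaces, and take $\Delta^m$ to a point for $m \le n$. Hence $H([p],[q])$ is the $n$-skeleton of $\Delta^p \times \Delta^q$. This is $(n-1)$-connected, and for $p = q = n$ it has non-zero homology in degree $n$. So every $\rho_{X,Y}$ is $n$-connected, but $\C$ does not admit a homotopy calculus of right fractions.

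On the other hand, $\C$ has a right calculus of fractions at every object $X$. Choose a morphism $[0] \to X$. The composites $[m] \to [0] \to X$ extend the identity of $\C$ to a functor $\C^{\triangleright} \to \C$ that sends the cone point to $X$. As $\C$ is weakly contractible, \P\,\ref{p:facts}(c) identifies the relevant colimit with $c(Y)$, which is contractible for every $Y$.
\end{example}

The next two examples show that 2-out-of-3 is needed in Theorems~\ref{t:main} and~\ref{t:cisinski}(ii), respectively.

\begin{example}
Let $\C = \Delta$ and let $\W$ consist of the injections. Every surjection has a section, so $\gamma$ inverts all morphisms and $\Loc$ is contractible. Condition (P) holds because $c([p])$ is the fat realisation of $\Delta^p$, and $(\Pi)$ holds because $\Delta^p \times \Delta^q$ is contractible. However, $H([0],[1])$ consists of two points.
\end{example}

\begin{example}\label{e:surjections}
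Let $\C$ be the category of non-empty finite sets, which has binary products, and let $\W$ consist of the surjections. Let $\I$ be the \emph{full} subcategory of $\C_{/X}$ spanned by the surjections. Then $\colim_{\I^\op} \C(Z,Y)$ is the classifying space of a category with terminal object $X \times Y$, so $\I \to \C$ is a right calculus of fractions at $X$. But $H(1,Y)$ has one component for each non-empty subset of $Y$, so $H(1,-)$ does not invert weak equivalences.
\end{example}

Finally, we show that one cannot allow $l = 0$ in Theorem~\ref{t:single}(ii).

\begin{example}\label{e:k0}
Let $K$ be the singular complex of the reduced suspension of the mod~$3$ Moore space $S^1 \cup_3 e^2$, and let $\tau : K \to K$ reverse the suspension coordinate. Let $\B$ be the category obtained by adjoining an initial object $0$ to a parallel pair $a \rightrightarrows b$. Define a diagram $F$ of simplicial sets on $\B$ by $F(0) = \Delta^0$ and $F(a) = F(b) = K$, with the maps out of $F(0)$ given by the base point and the parallel pair given by $\id$ and $\tau$.

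For each object $Y$ of $\B$, the map
\[
F(Y) \to \colim_{Y' \in \B_{Y/}} F(Y') \tag{$*$}
\]
is an equivalence of spaces. This is trivial for $b$. For $a$, the colimit is a pushout of two equivalences. For $0$, it is the pointed homotopy coequaliser of $\id$ and $\tau$. This space is simply connected, and it is acyclic because $1 - \tau_* = 2$ is invertible on $\tilde{H}_*(K) = \mathbb{Z}/3$.

Let $\C$ be the category obtained from $\Delta \amalg \B$ by adding morphisms $\C([m],Y) = F(Y)_m$, and let $\W = \Delta \amalg \B$. For $Y$ in $\B$ we have $H([m],Y) \simeq \Delta^m \times F(Y) \simeq F(Y)$. Thus $H([m],-)$ does not invert the weak equivalence $0 \to a$, and $\C$ does not admit a homotopical calculus of right fractions.

Nevertheless, $(\mathrm{F}_{k,0})$ holds for every $k \ge 1$. By \P\,\ref{p:facts}(b), it asserts that
\[
\abs{\C^{[-1;k]}(X,Y)} \to \colim_{Y' \in \W_{Y/}} \abs{\C^{[-1;k]}(X,Y')}
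\]
is an equivalence. There are three cases.
\begin{itemize}
\item If $X$ and $Y$ both lie in $\Delta$, or both lie in $\B$, then composing the forward arrows gives $\abs{\C^{[-1;k]}(X,Y')} \simeq H(X,Y')$. This is contractible, because products of simplices are contractible and $\B$ has an initial object.
\item If $X$ is in $\B$ and $Y$ is in $\Delta$, then both sides are empty.
\item If $X$ is in $\Delta$ and $Y$ is in $\B$, then $\C^{[-1;k]}(X,Y')$ is a disjoint union of $k$ parts, according to which forward arrow passes from $\Delta$ to $\B$. The other forward arrows are weak equivalences, so composition identifies the classifying space of each part with $H(X,Y') \simeq F(Y')$, naturally in $Y'$. The assertion now follows from $(*)$.
\end{itemize}
\end{example}

\appendix

\section{Uniqueness of factorisations}\label{s:appendix}

For ordinary categories, part (i) of the following theorem is due to Cisinski; see \citet[\S A]{Low}. We give a proof by induction on connectivity, which applies equally to $\infty$-categories.

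\begin{thm}\label{t:factor}
Let $B$ be a fibrant object in a fibration category.
\begin{enumerate}[(i)]
\item For any $f : X \to B$, the $\infty$-category $\R(f)$ of factorisations $X \to E \to B$ of $f$ as a weak equivalence followed by a fibration is weakly contractible.
\item For any fibration $q : D \to B$ and any $g : X \to D$, let $\R(g;q)$ be the $\infty$-category of factorisations $X \to E \to D$ of $g$ such that $X \to E$ is a weak equivalence and the composite $E \to B$ is a fibration. Then $\R(g;q)$ is weakly contractible.
\end{enumerate}
\end{thm}
\begin{proof}
We show, by induction on $n \ge -1$, that $\abs{\R(f)}$ is $n$-connected for every morphism $f$ with fibrant codomain. The case $n = -1$ is the factorisation axiom. Assume the statement for $n$.

First, each $\abs{\R(g;q)}$ is $n$-connected. Indeed, $D$ is fibrant and $\R(g)$ is a full subcategory of $\R(g;q)$. For an object $E$ of $\R(g;q)$, the comma category $E \downarrow \R(g)$ is $\R(E \to D)$, by 2-out-of-3, so its classifying space is $n$-connected. By \P\,\ref{p:facts}(e), the map $\abs{\R(g)} \to \abs{\R(g;q)}$ is $(n+1)$-connected. Its domain is $n$-connected, and hence so is its codomain.

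Now consider the diagonal functor $\R(f) \to \R(f) \times \R(f)$. Its comma category over $(E_1,E_2)$ is $\R(g;q)$, where $g : X \to E_1 \times_B E_2$ is the induced morphism and $q : E_1 \times_B E_2 \to B$ is the projection, which is a fibration. By \P\,\ref{p:facts}(e), the diagonal of the non-empty space $\abs{\R(f)}$ is $(n+1)$-connected. So the diagonal $\pi_m \to \pi_m \times \pi_m$ is surjective for $0 \le m \le n+1$, which forces each of these $\pi_m$ to be trivial.

This completes the induction and proves (i). Part (ii) follows from the second paragraph, which now applies for all $n$.
\end{proof}

\end{document}
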